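\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stochastic homogenization of contact Hamilton-Jacobi equations]
{A sharp criterion for the stochastic homogenization of convex contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

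\begin{abstract}
We study the equation $u_t+H(t/\eps,x/\eps,u/\eps,Du,\omega)=0$, where $H$ is convex and coercive in the gradient and stationary ergodic in $(t,x,u)$. Given an ergodic action and bounds $K_-\le H\le K_+$, with $K_-$ superlinear or $H$ independent of $u$, we determine exactly when all such equations homogenize. This happens if and only if the periods of the action span a subspace of codimension at most one, or no linear form vanishing on the periods can pin a solution. In the remaining cases we exhibit a generic class of media with a whole family of effective Hamiltonians, each attained along its own sequence of scales. As applications, the periodic theorem of Imbert and Monneau does not extend to stationary ergodic media, even for $H=\frac12|p|^2+V(x,u)$ with $V$ smooth and small, while it does extend to convex superlinear Hamiltonians that are periodic in $u$ only. We also classify the space-time ergodic actions over which all fronts with normal velocity in a given range homogenize.
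\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and assumptions}
In the 1980s, Lions, Papanicolaou and Varadhan \cite{LPV} proved that periodic coercive Hamilton-Jacobi equations homogenize. Souganidis \cite{So} and Rezakhanlou and Tarver \cite{RT} later showed that, for convex superlinear Hamiltonians, periodicity can be replaced by stationarity and ergodicity. Schwab \cite{Sc} added random dependence on time. Convexity cannot be dropped from these theorems, as Ziliotto \cite{Zi} discovered; see also \cite{FS,FFZ,Jin}. All these counterexamples use nonconvex Hamiltonians.

When an interface is the graph of $u$ and moves through a heterogeneous medium, the Hamiltonian oscillates in the unknown as well. This leads to the contact Hamilton-Jacobi equation
\begin{equation}\label{hj}\tag{HJ$_\eps$}
\left\{
\begin{array}{ll}
u^\eps_t+H\big(\frac t\eps,\frac x\eps,\frac{u^\eps}\eps,Du^\eps,\omega\big)=0 &\text{in }(0,\infty)\times\R^n,\\[1mm]
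u^\eps(0,\cdot)=g &\text{on }\R^n.
\end{array}\right.
\end{equation}
Its periodic homogenization is due to Imbert and Monneau \cite{IM}, who were motivated by dislocation dynamics. Barles \cite{Ba} gave another proof, and rates in the convex case were obtained in \cite{MNT}. To our knowledge, it has remained open whether \eqref{hj} homogenizes in stationary ergodic media, even when $H$ is convex.

A related question concerns fronts, that is, $H=a(t,x,\omega)|p|$ with $a>0$. Jing, Souganidis and Tran \cite{JST} proved homogenization when $a$ is periodic in space and stationary ergodic in time. Their method does not cover general space-time ergodic speeds. Results for other equations of linear growth, under decorrelation assumptions, can be found in \cite{ZZ,DSZ}.

In this paper, we answer both questions by one criterion. We write $z=(t,x,u)\in Z:=\R\times\R^n\times\R$ with $n\ge1$, and $e_u=(0,0,1)$. Let $(\tau_z)_{z\in Z}$ be an ergodic, measure-preserving Borel action on a standard probability space $(\Omega,\PP)$, which we take to be complete. Fix convex coercive functions $K_-\le K_+$ from $\R^n$ to $\R$. We denote by $\cH(\tau,K_-,K_+)$ the class of measurable functions $H(z,p,\omega)$ satisfying
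\begin{itemize}
\item[\textbf{(H1)}] \emph{Convexity and bounds}: $H$ is convex in $p$, and $K_-(p)\le H(z,p,\omega)\le K_+(p)$;
\item[\textbf{(H2)}] \emph{Regularity}: for some constant $\lambda$,
\[
|H(z,p,\omega)-H(z',p,\omega)|\le\lambda(1+|p|)(|t-t'|+|x-x'|)+\lambda|u-u'|;
\]
\item[\textbf{(H3)}] \emph{Stationarity}: $H(z+z',p,\omega)=H(z,p,\tau_{z'}\omega)$.
\end{itemize}
No monotonicity in $u$ is assumed. For Lipschitz $g$, equation \eqref{hj} has a unique viscosity solution that is Lipschitz on each strip $[0,T]\times\R^n$.

\begin{definition}[Homogenization]\label{dhom}
Let $\bar H:\R^n\to\R$ be a deterministic convex function. We say that $H$ homogenizes to $\bar H$ if, almost surely, for every Lipschitz $g$, the solutions $u^\eps$ converge locally uniformly as $\eps\to0$ to the solution of
\begin{equation}\label{eff}\tag{$\overline{\rm HJ}$}
\bar u_t+\bar H(D\bar u)=0,\qquad \bar u(0,\cdot)=g.
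\end{equation}
Homogenization along a sequence $\eps_k\to0$ is defined in the same way.
\end{definition}

The dependence on $u$ creates two difficulties.
\begin{itemize}
\item The action is no longer subadditive in the usual sense. The medium met by the second half of a curve depends on the action spent on the first half.
\item The equation is not uniformly stable in $\eps$. A layer of microscopic thickness may pin the graph of $u^\eps$ forever, and a microscopic hole in the layer may release it.
\end{itemize}
We show that the first difficulty can be overcome exactly when the second one is ruled out by the bounds on $H$ and the symmetries of the medium.

\subsection{Periods and pinning forms}
The stabilizer of $\omega$ in $Z$ is a closed subgroup that is constant along orbits. By ergodicity it is almost surely equal to a fixed subgroup $\Gamma$. We discard the exceptional set, call $\Gamma$ the \emph{period group}, and put
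\[
P:=\operatorname{span}\Gamma .
\]
For instance, an autonomous medium has $\R\times\{0\}\times\{0\}\subseteq\Gamma$. A medium independent of $u$ has $\R e_u\subseteq\Gamma$, and a periodic medium has $P=Z$.

To a convex coercive $K$ with Legendre transform $K^*$ we attach the closed convex cone
\[
\C_K:=\overline{\{(t,x,u):\ t>0,\ u\ge tK^*(x/t)\}}.
\]
Write $\C_\pm:=\C_{K_\pm}$, so that $\C_-\subseteq\C_+$. Conversely, every closed convex cone $\C$ between $\C_-$ and $\C_+$ is the cone of the Hamiltonian
\[
H_\C(p):=\sup\{p\cdot v-u:\ (1,v,u)\in\C\}.
\]

\begin{definition}[Pinning form]\label{dpin}
A linear form $\ell$ on $Z$ is called pinning if
\[
\ell=0\ \text{ on }P,\qquad \ell\ge0\ \text{ on }\C_-,\qquad \ell(\zeta)<0\ \text{ for some }\zeta\in\C_+ .
\]
\end{definition}

The form $\ell=u-Et-p\cdot x$ is nonnegative on $\C_K$ if and only if $E+K(p)\le0$. So it is pinning exactly when the graph of $Et+p\cdot x$ is parallel to every period and
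\[
E+K_-(p)\le0<E+K_+(p).
\]

\subsection{The criterion}

\begin{theorem}[\bf Criterion for homogenization]\label{main}
Consider the statements
\begin{itemize}
\item[(a)] every $H\in\cH(\tau,K_-,K_+)$ homogenizes;
\item[(b)] $\codim P\le1$, or there is no pinning form.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. If $K_-$ is superlinear, or if $\R e_u\subseteq\Gamma$, then {\rm(a)} and {\rm(b)} are equivalent.
\end{theorem}

\begin{remark}\rm
The criterion is about the whole class $\cH(\tau,K_-,K_+)$. When (b) fails, particular members of the class may of course still homogenize. The proof that (b) implies (a) uses (H2) only through the representation formula of Lemma \ref{rep}. It therefore applies to any continuous stationary Hamiltonian satisfying (H1) for which that lemma holds.
\end{remark}

For the positive part we follow the reachable-set point of view of \cite{JST}, together with the implicit variational principle for contact equations \cite{WWY,CCJWY}. The subadditive quantity we use is not the action. It is the length of the shortest period by which a target must be translated in order to become reachable.

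\subsection{Subsequential effective Hamiltonians}
When (b) fails, we can say much more than that the limit need not exist. Fix a smooth probability density $\varrho$ supported in the open unit ball of $Z$. Let $\cW$ be the complete metric space $L^1(\Omega;[0,1])$. For $W\in\cW$, set
\[
V_W(z,\omega):=\int_Z\varrho(y)W(\tau_{z+y}\omega)\,dy,\qquad
H_W:=(1-V_W)K_-+V_WK_+ .
\]
The field $V_W$ is smooth and each of its derivatives is bounded. Hence $H_W$ belongs to $\cH(\tau,K_-,K_+)$ provided that
\begin{itemize}
\item[\textbf{(B)}] either $K_+-K_-$ is bounded, or $\R e_u\subseteq\Gamma$ and $K_+-K_-\le C(1+|p|)$.
\end{itemize}
For a set $\Lambda$ of pinning forms, possibly empty, define
\[
\C_\Lambda:=\{z\in\C_+:\ \ell(z)\ge0\text{ for all }\ell\in\Lambda\},\qquad \bar H_\Lambda:=H_{\C_\Lambda}.
\]

\begin{theorem}[\bf Generic coexistence of limits]\label{gen}
Assume {\rm(B)} and $\codim P\ge2$. Then every $W$ in a dense $G_\delta$ subset of $\cW$ has the following property. For each set $\Lambda$ of pinning forms, there is a deterministic sequence $\eps_k\to0$ along which $H_W$ homogenizes to $\bar H_\Lambda$.
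\end{theorem}

If $P=\{0\}$, the bipolar theorem shows that the functions $\bar H_\Lambda$ are \emph{all} the convex functions between $K_-$ and $K_+$. In that case one medium realizes every conceivable convex limit.

Thin structures on widely separated scales were used by H\"aggstr\"om and Meester \cite{HM} to prescribe limit shapes in first passage percolation, and in the nonconvex counterexamples \cite{Zi,FS}. Combining Rokhlin's lemma with Baire's theorem is a classical way to produce counterexamples in ergodic theory \cite{dJR}. Our proof of Theorem \ref{gen} uses both ideas.

\subsection{Applications}
We begin with the autonomous contact equation
\begin{equation}\label{e1}\tag{E1}
u^\eps_t+K(Du^\eps)+V\big(\tfrac x\eps,\tfrac{u^\eps}\eps,\omega\big)=0 .
\end{equation}

\begin{proposition}\label{app1}
Let $K$ be convex and superlinear, let $a<b$, and consider any ergodic action in the variables $(x,u)$ without nonzero periods. Equation \eqref{e1} homogenizes for every stationary Lipschitz field $V$ with values in $[a,b]$ if and only if $\min K+a>0$. If $\min K+a\le0$, there are a smooth such field and a linear datum $g$ for which $u^\eps(1,0)$ does not converge, even in law.
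\end{proposition}

Taking $K=\frac12|p|^2$, $a=0$ and $b$ small, we see that arbitrarily weak random dependence on $u$ can destroy homogenization for a Tonelli Hamiltonian, already when $n=1$. Partial periodicity restores it.

\begin{proposition}\label{app2}
A Hamiltonian satisfying {\rm(H1)--(H3)} homogenizes in each of the following cases:
\begin{itemize}
\item[(1)] $K_-$ is superlinear and the medium is periodic in $u$;
\item[(2)] the medium is periodic in $(t,x)$.
\end{itemize}
\end{proposition}

Item (1) is the random counterpart of \cite{IM} for convex Hamiltonians. Under (H2), it includes the results of \cite{So,RT,Sc}. Finally, we consider fronts:
\begin{equation}\label{e2}\tag{E2}
u^\eps_t+a\big(\tfrac t\eps,\tfrac x\eps,\omega\big)|Du^\eps|=0 .
\end{equation}

\begin{proposition}\label{app3}
Let $0<\alpha<\beta$. Consider an ergodic action in the variables $(t,x)$, and let $P_0\subseteq\R^{n+1}$ be the span of its periods. Equation \eqref{e2} homogenizes for every stationary Lipschitz speed with values in $[\alpha,\beta]$ if and only if one of the following holds:
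\begin{itemize}
\item[(1)] $\dim P_0\ge n$;
\item[(2)] $P_0$ lies in no hyperplane $\{e\cdot x=ct\}$ with $|e|=1$ and $\alpha\le c<\beta$.
\end{itemize}
If $P_0=\{0\}$, there is one smooth speed for which the support function of every convex body $D$ with $\bar B_\alpha\subseteq D\subseteq\bar B_\beta$ is the effective Hamiltonian along some sequence.
\end{proposition}

The spatially periodic setting of \cite{JST} falls under (1), and speeds that are periodic in time fall under (2).

Section \ref{sreach} reduces homogenization to the convergence of a reachability relation. Section \ref{spos} proves that (b) implies (a). Section \ref{sneg} proves Theorem \ref{gen} and completes the proof of Theorem \ref{main}. Section \ref{sapp} contains the applications. The standard facts that we use are gathered in Appendix \ref{agen}, and a consequence of Rokhlin's lemma is proved in Appendix \ref{arok}.

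\section{Reachability}\label{sreach}

In this part the Hamiltonians are deterministic and satisfy (H1) and (H2). Let $L(z,v)$ be the Legendre transform of $H$ in $p$. It may take the value $+\infty$, and $K_+^*\le L\le K_-^*$.

\subsection{Admissible curves}
An absolutely continuous curve $z(s)=(s,x(s),u(s))$ is \emph{admissible} if
\[
\dot u(s)\ge L(z(s),\dot x(s))\quad\text{a.e.}
\]
We write $z\preceq z'$ if an admissible curve runs from $z$ to $z'$. This relation is transitive. Let $\cO$ be the interior of $\C_-$. Since $K_-^*$ is finite near the origin, $(1,0,u_0)\in\cO$ for $u_0$ large. Straight lines and Jensen's inequality give
\begin{equation}\label{cones}
z'-z\in\cO\ \Longrightarrow\ z\preceq z'\ \Longrightarrow\ z'-z\in\C_+ .
\end{equation}
Choose $C_0\ge0$ with $K_+\le C_0$ on the unit ball. Then $|x|\le u+C_0t$ on $\C_+$. Hence the linear form $\sigma(z):=2u+(3C_0+1)t$ satisfies
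\begin{equation}\label{sig}
|z|\le\sigma(z)\quad\text{on }\C_+ .
\end{equation}
In particular, $\sigma$ is nondecreasing along admissible curves. An admissible curve from $z$ to $z'$ stays within distance $\sigma(z'-z)$ of $z$.

\begin{lemma}\label{rep}
Let $g$ be $M$-Lipschitz, $t>0$ and $r=1/\eps$.
\begin{itemize}
\item[(i)] If $r(0,y,u)\preceq r(t,x,u')$ and $u\ge g(y)$, then $u'\ge u^\eps(t,x)$.
\item[(ii)] There is $y$ with $r(0,y,g(y))\preceq r(t,x,u^\eps(t,x))$. Moreover,
\[
|x-y|\le C_Mt,\qquad|u^\eps(t,x)-g(x)|\le C_Mt,
\]
where $C_M$ depends only on $M$ and $K_\pm$.
\end{itemize}
\end{lemma}

This is a form of the implicit variational principle. Its proof is recalled in Appendix \ref{agen}.

\subsection{From cones to solutions}
Let $H_k$ be Hamiltonians with the same bounds $K_\pm$, let $\preceq_k$ be their relations, and let $r_k\to\infty$.

\begin{definition}\label{dconv}
We say that $(\preceq_k,r_k)$ converges to a closed set $\C\subseteq Z$ if, for all convergent sequences $w_k\to z$ and $w_k'\to z'$,
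\begin{itemize}
\item[(U)] if $z'-z\in\C+\cO$, then $r_kw_k\preceq_kr_kw_k'$ for all large $k$;
\item[(L)] if $r_kw_k\preceq_kr_kw_k'$ for infinitely many $k$, then $z'-z\in\C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{sol}
Suppose that $(\preceq_k,r_k)$ converges to a closed convex cone $\C$ with $\C_-\subseteq\C\subseteq\C_+$. Then, for every Lipschitz $g$, the solutions $u_k$ of \eqref{hj} with $H=H_k$ and $\eps=1/r_k$ converge locally uniformly to the solution of \eqref{eff} with $\bar H=H_\C$.
\end{lemma}

\begin{proof}
For $t>0$, the Hopf-Lax formula reads
\[
\bar u(t,x)=\min\{u:\ (t,x-y,u-g(y))\in\C\text{ for some }y\}.
\]
Let $(t_k,x_k)\to(t,x)$. We show that $u_k(t_k,x_k)\to\bar u(t,x)$. For $t=0$ this follows from Lemma \ref{rep}(ii), so assume $t>0$.

The points $y_k$ given by Lemma \ref{rep}(ii) and the values $u_k(t_k,x_k)$ are bounded. Passing to subsequences and using (L), we get $\liminf u_k(t_k,x_k)\ge\bar u(t,x)$.

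Next, let $y$ attain the minimum above, and put $\zeta=(t,x-y,\bar u(t,x)-g(y))$. For $0<\delta<1$,
\[
(t,x-y_\delta,c_\delta):=(1-\delta)\zeta+\delta t(1,0,u_0)\in\C+\cO .
\]
By (U), $r_k(0,y_\delta,g(y_\delta))\preceq_kr_k(t_k,x_k,g(y_\delta)+c_\delta)$ for large $k$. Lemma \ref{rep}(i) gives $\limsup u_k(t_k,x_k)\le g(y_\delta)+c_\delta$. The right-hand side tends to $\bar u(t,x)$ as $\delta\to0$.
\end{proof}

\section{Homogenization}\label{spos}

In this part we assume (b), fix $H\in\cH(\tau,K_-,K_+)$, and prove that $H$ homogenizes. Let $\pi:Z\to Z/P$ be the projection. Since $\Gamma$ contains a basis of $P$, there is $\delta_0$ such that
\begin{equation}\label{cocpt}
\dist(w,\Gamma)<\delta_0\quad\text{for all }w\in P .
\end{equation}

\subsection{A subadditive quantity}
For each $\omega$, the relation $\preceq$ is invariant under translation by $\Gamma$. Define
\[
m(z,z',\omega):=\inf\{|\gamma|:\ \gamma\in\Gamma,\ z\preceq z'+\gamma\}\in[0,\infty].
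\]
If $z\preceq z'+\gamma$ and $z'\preceq z''+\gamma'$, then $z\preceq z'+\gamma\preceq z''+\gamma+\gamma'$. Therefore
\begin{equation}\label{sub}
\begin{gathered}
m(z,z'',\omega)\le m(z,z',\omega)+m(z',z'',\omega),\\
m(z+y,z'+y,\omega)=m(z,z',\tau_y\omega).
\end{gathered}
\end{equation}
The events considered below are built from projections of Borel sets, and are measurable because $\PP$ is complete.

\subsection{A dichotomy for directions}
For $\zeta\in Z$, consider the events
\begin{itemize}
\item[${\rm I}_\zeta$:] for every $o\in\cO$, we have $0\preceq r(\zeta+o)$ for all large $r$;
\item[${\rm II}_\zeta$:] for every $o\in\cO$, we have $0\not\preceq r(\zeta-o)$ for all large $r$.
\end{itemize}
They do not change when $\zeta$ is multiplied by a positive number.

\begin{proposition}\label{dich}
For a dense set of $\zeta\in Z$, we have $\PP({\rm I}_\zeta\cup{\rm II}_\zeta)=1$.
\end{proposition}

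\begin{proof}
We divide the proof into four steps.

\medskip\noindent{\bf Step 1.} We record two consequences of \eqref{cones}. Here $k$ denotes an integer.

If $m(0,k\zeta)=o(k)$, then ${\rm I}_\zeta$ holds. Indeed, take $k=\lfloor r\rfloor$ and $\gamma_k=o(r)$ with $0\preceq k\zeta+\gamma_k$. For large $r$, the vector $r(\zeta+o)-k\zeta-\gamma_k$ lies in $\cO$.

If $0\not\preceq k\zeta$ for all large $k$, then ${\rm II}_\zeta$ holds. Indeed, $\lfloor r\rfloor\zeta-r(\zeta-o)\in\cO$ for large $r$.

Since $0\preceq k\zeta$ forces $m(0,k\zeta)=0$, we conclude that ${\rm I}_\zeta\cup{\rm II}_\zeta$ holds whenever $m(0,k\zeta)/k$ converges.

\medskip\noindent{\bf Step 2.} Suppose $\pi(\zeta)\in\pi(\cO)$, say $\zeta+w\in\cO$ with $w\in P$. By \eqref{cocpt}, for large $N$ there is $\gamma\in\Gamma$ near $Nw$ with $N\zeta+\gamma\in\cO$. Replacing $\zeta$ by $N\zeta$, we have $m(0,\zeta,\omega)\le|\gamma|$ for all $\omega$. By \eqref{sub} and Kingman's theorem, $m(0,k\zeta)/k$ converges almost surely. Step 1 applies.

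\medskip\noindent{\bf Step 3.} Suppose there is no pinning form. By the separation theorem, $\pi(\C_+)$ lies in the closure of the open convex cone $\pi(\cO)$. If $\pi(\zeta)$ is outside this closure, then $\zeta\notin\C_+$, and ${\rm II}_\zeta$ holds by \eqref{cones} and Step 1. The boundary of $\pi(\cO)$ is nowhere dense. Together with Step 2, this proves the proposition in this case.

\medskip\noindent{\bf Step 4.} Suppose there is a pinning form $\ell$. By (b), $P=\ker\ell$. Also $\ell>0$ on $\cO$, so Step 2 covers every $\zeta$ with $\ell(\zeta)>0$. It remains to treat $\ell(\zeta)<0$, and we may assume $\ell(\zeta)=-1$.

There are an integer $c\ge1$ and a constant $C$ such that
\begin{equation}\label{up}
\ell(z'-z)\ge c\ \Longrightarrow\ m(z,z')\le C|z'-z| .
\end{equation}
To see this, fix $o\in\cO$ with $\ell(o)=1$. By \eqref{cocpt}, choose $\gamma\in\Gamma$ so that $z'-z+\gamma$ is within $\delta_0$ of $\ell(z'-z)o$. This vector lies in $\cO$ if $c$ is large, and $|\gamma|\le C|z'-z|$.

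Let $f(\omega)=m(0,\zeta,\omega)$, and let $\bar f\in[0,\infty]$ be its conditional expectation on the $\tau_\zeta$-invariant sets. On each invariant set $\{\bar f\le M\}$ the function $f$ is integrable, so Kingman's theorem and Step 1 apply there.

We claim that ${\rm II}_\zeta$ holds almost surely on $\{\bar f=\infty\}$. Let $z(\cdot)$ be an admissible curve from $0$ to $k\zeta$. For integers $0\le i\le k$, let $s_i$ be the first time at which $\ell(z(s))=-i$. For $c\le j\le k-c-1$, consider the arc over $[s_{j-c},s_{j+1+c}]$, and call its displacement $\Delta_j$.

Translate this arc by a period so that its initial point $y$ is at bounded distance from $j\zeta$. This is possible by \eqref{cocpt}, since $\ell(y-j\zeta)=c$. Its final point $y'=y+\Delta_j$ satisfies $\ell((j+1)\zeta-y')=c$. Since $y\preceq y'$, estimates \eqref{sub}, \eqref{up} and \eqref{sig} yield
\[
f(\tau_{j\zeta}\omega)\le m(j\zeta,y)+m(y',(j+1)\zeta)\le C\big(1+\sigma(\Delta_j)\big).
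\]
Each interval $[s_i,s_{i+1}]$ belongs to at most $2c+1$ of these arcs, and $\sigma$ is nondecreasing along the curve. Hence
\[
\sum_{j=c}^{k-c-1}f(\tau_{j\zeta}\omega)\le Ck+C(2c+1)\sigma(k\zeta)\le C'k .
\]
By Birkhoff's theorem, almost surely on $\{\bar f=\infty\}$ this inequality fails for all large $k$. So $0\not\preceq k\zeta$ for all large $k$, and the claim follows from Step 1.
\end{proof}

\subsection{The effective cone}
Let $\cD$ be a countable dense set of directions given by Proposition \ref{dich}. Define the deterministic sets
\[
\cD_1:=\{\zeta\in\cD:\ \PP({\rm I}_\zeta)>0\},\qquad\C:=\overline{\cD_1+\cO}.
\]
Since $\cO$ is an open convex cone, $\C+\cO=\cD_1+\cO$.

\begin{proposition}\label{cone}
Almost surely, $(\preceq,r_k)$ converges to $\C$ for every sequence $r_k\to\infty$. The set $\C$ is a closed convex cone with $\C_-\subseteq\C\subseteq\C_+$.
\end{proposition}

\begin{proof}
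We move the base point by the usual argument based on the ergodic theorem (see, for example, \cite{AS}). Here \eqref{cones} replaces the equicontinuity on which that argument normally relies.

For $\zeta\in\cD$, a rational point $o\in\cO$ and an integer $N$, put
\begin{align*}
A^+_{\zeta,o,N}&:=\{0\preceq r(\zeta+o)\text{ for all }r\ge N\},\\
A^-_{\zeta,o,N}&:=\{0\not\preceq r(\zeta-o)\text{ for all }r\ge N\}.
\end{align*}
By Proposition \ref{erg}, almost every $\omega$ has the following property. If $A$ is one of these countably many events, $\PP(A)>0$, and $B$ is an open ball, then for all large $r$ there is $y\in rB$ with $\tau_y\omega\in A$. Fix such an $\omega$, and let $w_k\to z$ and $w_k'\to z'$.

\medskip\noindent{\bf Proof of (U).} Suppose $z'-z\in\cD_1+\cO$. Write
\[
z'-z=\zeta+o+2e,\qquad\zeta\in\cD_1,\quad o,e\in\cO,\quad o\text{ rational}.
\]
Some event $A=A^+_{\zeta,o,N}$ has positive probability. Let $B$ be a small ball centered at $z+e$, and choose $y_k\in r_kB$ with $\tau_{y_k}\omega\in A$. For large $k$,
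\[
r_kw_k\preceq y_k\preceq y_k+r_k(\zeta+o)\preceq r_kw_k' .
\]
The middle relation holds by stationarity. The other two hold because the differences, divided by $r_k$, are close to $e\in\cO$.

\medskip\noindent{\bf Proof of (L).} Suppose $r_kw_k\preceq r_kw_k'$ for infinitely many $k$. Let $\zeta\in\cD\cap(z'-z+\cO)$, and write $\zeta=z'-z+o+2e$ with $o,e\in\cO$ and $o$ rational.

Assume that $\zeta\notin\cD_1$. Then $\PP({\rm II}_\zeta)=1$, so some event $A=A^-_{\zeta,o,N}$ has positive probability. Let $B$ be a small ball centered at $z-e$, and choose $y_k\in r_kB$ with $\tau_{y_k}\omega\in A$. For infinitely many $k$,
\[
y_k\preceq r_kw_k\preceq r_kw_k'\preceq y_k+r_k(\zeta-o).
\]
This contradicts $\tau_{y_k}\omega\in A$. Hence $\zeta\in\cD_1\subseteq\C$. Such points $\zeta$ accumulate at $z'-z$, so $z'-z\in\C$.

\medskip\noindent{\bf The set $\C$ is a convex cone.} Let $\zeta_1,\zeta_2\in\cD_1+\cO$ and $c_1,c_2>0$. Apply (U) at the scales $c_1r$ and $c_2r$. For large $r$, we obtain
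\[
0\preceq rc_1\zeta_1\preceq r(c_1\zeta_1+c_2\zeta_2).
\]
By (L), $c_1\zeta_1+c_2\zeta_2\in\C$. Taking closures shows that $\C$ is a convex cone. The two inclusions follow from \eqref{cones}, (L) and (U).
\end{proof}

By Proposition \ref{cone} and Lemma \ref{sol}, $H$ homogenizes to $H_\C$. This proves that (b) implies (a) in Theorem \ref{main}.

\section{Subsequential effective Hamiltonians}\label{sneg}

In this part we prove Theorem \ref{gen}. The main point is that any medium can be modified on a set of small density so as to impose the cone $\C_\Lambda$ at a chosen scale.

\subsection{Barriers and channels}
Fix $\Lambda$. We may normalize its elements to have norm one. We may also replace $\Lambda$ by a countable dense subset $\{\ell_1,\ell_2,\dots\}$, since this does not change $\C_\Lambda$. If $\Lambda$ is finite or empty, the missing indices are ignored below.

Let $\zeta_1,\zeta_2,\dots$ be dense in $\C_\Lambda$, with positive $t$-components. Because $\codim P\ge2$, there are linear forms $\mu_i$ of norm one with
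\[
\mu_i=0\ \text{ on }P,\qquad\mu_i(\zeta_i)=0 .
\]
This is the only place where the codimension is used.

For a point $q\in Z/P$ and $i,j\le k$, we call
\begin{itemize}
\item \emph{$j$-barriers} the hyperplanes on which $\ell_j(q+\pi z)\in k^4\Z$;
\item \emph{$i$-channels} the hyperplanes on which $\mu_i(q+\pi z)\in k^2\Z$.
\end{itemize}
Put $r_k:=k^5$. A function $V:Z\to[0,1]$ is called \emph{$k$-patterned} if, for some $q$, the following hold in the ball $\{|z|\le kr_k\}$:
\begin{itemize}
\item[(P1)] $V=0$ at the points at distance less than $1$ from a barrier;
\item[(P2)] $V=1$ at the points of the channels at distance at least $3$ from all barriers.
\end{itemize}

\begin{lemma}\label{pat}
Let $V_k$ be $k$-patterned for all large $k$, and let $\preceq_k$ be the relation of $(1-V_k)K_-+V_kK_+$. Then $(\preceq_k,r_k)$ converges to $\C_\Lambda$.
\end{lemma}

\begin{proof}
Let $w_k\to z$ and $w_k'\to z'$.

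\medskip\noindent{\bf Proof of (L).} By \eqref{sig}, an admissible curve from $r_kw_k$ to $r_kw_k'$ stays in the patterned ball when $k$ is large. Where $V_k=0$, its velocity lies in $\C_-$, so $\ell_j$ is nondecreasing along it. By (P1), the curve cannot cross a $j$-barrier in the direction of decreasing $\ell_j$. Therefore
\[
\ell_j(w_k'-w_k)\ge-k^4/r_k=-1/k\qquad(j\le k).
\]
Together with \eqref{cones}, this gives $z'-z\in\C_\Lambda$.

\medskip\noindent{\bf Proof of (U).} Suppose $z'-z\in\C_\Lambda+\cO$. Choose $i$ with $z'-z-\zeta_i\in\cO$. Fix $o$ such that $\bar B(o,2)\subseteq\cO$. A \emph{connecting segment} is a segment whose displacement lies in $k^2\bar B(o,1)$. For large $k$, connecting segments have three properties:
\begin{itemize}
\item they are admissible, by \eqref{cones};
\item from any point, one of them ends on an $i$-channel;
\item each $\ell_j$ increases by at least $k^2>6$ along each of them.
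\end{itemize}

Starting from $r_kw_k$, we build a polygonal curve as follows. Take a connecting segment to an $i$-channel. Then move in the direction $\zeta_i$, which is tangent to the channel. As soon as the current point is within distance $3$ of a barrier, take a new connecting segment to an $i$-channel, and resume. Stop when the motions in the direction $\zeta_i$ add up to $r_k\zeta_i$.

Every $\ell_j$ is nondecreasing along this curve. So a barrier that causes a connecting segment is never again within distance $3$. Let $N$ be the number of connecting segments in any initial part of the curve, and put $C_1=|o|+1$. Counting barriers, we find
\[
N\le1+k\Big(2+\frac{r_k|\zeta_i|+C_1Nk^2}{k^4}\Big).
\]
For $k\ge2C_1$ this gives $N\le Ck^2$, with $C$ independent of $k$. Hence the construction terminates. The connecting segments have total length $O(k^4)=o(r_k)$, and the curve stays in the patterned ball.

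By (P2), the motions along channels take place where $V_k=1$. They are admissible because $\zeta_i\in\C_+$. We conclude that
\[
r_kw_k\preceq_kr_k\big(w_k+\zeta_i+O(1/k)\big).
\]
Since $z'-z-\zeta_i\in\cO$, one more application of \eqref{cones} reaches $r_kw_k'$.
\end{proof}

\subsection{Stationary patterns}
The next lemma is proved in Appendix \ref{arok}.

\begin{lemma}\label{rok}
For all $R,\eta>0$ there is a measurable map $q:\Omega\to Z/P$ such that, with probability at least $1-\eta$,
\begin{equation}\label{equi}
q(\tau_z\omega)=q(\omega)+\pi z\quad\text{for all }|z|\le R .
\end{equation}
\end{lemma}

\begin{proposition}\label{dense}
For every $W\in\cW$ and every $\Lambda$, there are $W_k\to W$ in $\cW$ such that, almost surely, $V_{W_k}(\cdot,\omega)$ is $k$-patterned for all large $k$.
\end{proposition}

\begin{proof}
Take $q$ from Lemma \ref{rok} with $R=kr_k+1$ and $\eta=2^{-k}$. Put
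\begin{align*}
F_0&:=\{\omega:\ \dist(\ell_j(q(\omega)),k^4\Z)\le2\text{ for some }j\le k\},\\
F_1&:=\{\omega:\ \dist(\mu_i(q(\omega)),k^2\Z)\le1\text{ for some }i\le k\}\setminus F_0 .
\end{align*}
Let $W_k$ be equal to $0$ on $F_0$, to $1$ on $F_1$, and to $W$ elsewhere. The density $\varrho$ is supported in the open unit ball. So $V_{W_k}(\cdot,\omega)$ is $k$-patterned whenever \eqref{equi} holds. By the Borel-Cantelli lemma, this is almost surely the case for all large $k$.

When \eqref{equi} holds, the points $z$ with $\tau_z\omega\in F_0\cup F_1$ occupy a fraction at most $Ck/k^2$ of the ball $\{|z|\le R\}$. By stationarity, $\PP(F_0\cup F_1)$ is the expected value of this fraction. Thus $\|W_k-W\|_{L^1}\le C/k+2^{-k}$.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
For each integer $M$, choose a countable set of $M$-Lipschitz functions that is dense among all of them for locally uniform convergence. Let $g_1,g_2,\dots$ list all these functions, each infinitely often. Denote by $u^\eps_{W,g}$ the solution of \eqref{hj} with $H=H_W$, and by $\bar u_{\bar H,g}$ the solution of \eqref{eff}. Define
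\[
d(\eps,W,\bar H):=\EE\sum_{i\ge1}2^{-i}\min\Big\{1,\ \sup_{[0,i]\times B_i}\big|u^\eps_{W,g_i}-\bar u_{\bar H,g_i}\big|\Big\}.
\]

\medskip\noindent{\bf Step 1.} For fixed $\eps$ and $\bar H$, the function $d$ is continuous in $W$. Indeed, let $W_m\to W$ in $L^1$. Along a subsequence, $V_{W_m}\to V_W$ locally uniformly, almost surely. The constant in (H2) is the same for all $W$. So the solutions converge by Proposition \ref{well}, and dominated convergence applies.

Consequently, for each $\Lambda$ and each integer $N$, the set
\[
\mathcal U_{\Lambda,N}:=\{W:\ d(\eps,W,\bar H_\Lambda)<1/N\text{ for some }\eps<1/N\}
\]
is open. It is also dense. In fact, for the sequence $W_k$ of Proposition \ref{dense}, Lemmas \ref{pat} and \ref{sol} give $d(1/r_k,W_k,\bar H_\Lambda)\to0$.

\medskip\noindent{\bf Step 2.} The family $\{\bar H_\Lambda\}$ is separable for locally uniform convergence. Choose a countable dense subfamily, and let $W$ belong to all the corresponding sets $\mathcal U_{\Lambda,N}$. By Baire's theorem, these $W$ form a dense $G_\delta$ set.

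The solution of \eqref{eff} depends continuously on $\bar H$. Hence, for every $\Lambda$, there are $\eps_k\to0$ with $d(\eps_k,W,\bar H_\Lambda)\le2^{-k}$. Then, almost surely,
\[
u^{\eps_k}_{W,g_i}\to\bar u_{\bar H_\Lambda,g_i}\quad\text{locally uniformly, for every }i .
\]

\medskip\noindent{\bf Step 3.} Let $g$ be $M$-Lipschitz with $M$ an integer, and let $\delta>0$. On any given ball we can find $M$-Lipschitz members $g_i,g_j$ of the list with
\[
g-\delta\le g_i\le g\le g_j\le g+\delta .
\]
Given a compact set of points $(t,x)$, take the ball large enough. Lemma \ref{rep} then shows that
\[
u^\eps_{W,g_i}\le u^\eps_{W,g}\le u^\eps_{W,g_j}
\]
on this set, for all $\eps$. The limits of the two outer terms are within $\delta$ of $\bar u_{\bar H_\Lambda,g}$ there. Letting $\delta\to0$ completes the proof of Theorem \ref{gen}.\qed

\subsection{Necessity in Theorem \ref{main}}\label{snec}
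Assume that (b) fails, so that $\codim P\ge2$ and there is a pinning form $\ell$. Choose $(1,v,c)\in\C_+$ with $\ell(1,v,c)<0$. Put
\[
K_1(p):=\max\{K_-(p),\ p\cdot v-c\}.
\]
Then $K_-\le K_1\le K_+$ and $(1,v,c)\in\C_{K_1}$. So $\ell$ is still pinning for the pair $(K_-,K_1)$.

The difference $K_1-K_-$ grows at most linearly, and it is bounded if $K_-$ is superlinear. Hence this pair satisfies (B) under either hypothesis of Theorem \ref{main}.

Apply Theorem \ref{gen} to $(K_-,K_1)$, with $\Lambda=\emptyset$ and with $\Lambda=\{\ell\}$. The two cones are different, so $\bar H_\emptyset(p)\ne\bar H_{\{\ell\}}(p)$ for some $p$. For generic $W$ and $g(x)=p\cdot x$, the value $u^\eps(1,0)$ converges almost surely to $-\bar H_\emptyset(p)$ along one sequence, and to $-\bar H_{\{\ell\}}(p)$ along another. It therefore does not converge even in law, and (a) fails. This completes the proof of Theorem \ref{main}.\qed

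\section{Applications}\label{sapp}

\subsection{Proof of Proposition \ref{app1}}
Let $t$ act trivially, and take $K_-=K+a$ and $K_+=K+b$. Then $P$ is the $t$-axis, and $\codim P=n+1\ge2$.

Since $K^*$ is finite everywhere, no nonzero form depending only on $x$ is nonnegative on $\C_-$. So the pinning forms are the positive multiples of the forms $u-p\cdot x$ with
\[
K(p)+a\le0<K(p)+b .
\]
Such a $p$ exists if and only if $\min K+a\le0$.

If there is none, Theorem \ref{main} gives homogenization. Otherwise, Theorem \ref{gen} applies to $H_W=K+a+(b-a)V_W$, and we conclude as in Subsection \ref{snec}.\qed

\subsection{Proof of Proposition \ref{app2}}
We may pass to the factor generated by $H$, so that the periods of $H$ belong to $\Gamma$.

In case (1), $e_u\in P$. A form vanishing on $P$ then depends only on $(t,x)$. As $K_-^*$ is finite everywhere, such a form is nonnegative on $\C_-$ only if it is a nonnegative multiple of $t$. It is then nonnegative on $\C_+$ too, so there is no pinning form.

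In case (2), $\codim P\le1$. Theorem \ref{main} applies in both cases.\qed

\subsection{Proof of Proposition \ref{app3}}
Let $u$ act trivially, so that $P=P_0\times\R$. Take $K_-=\alpha|p|$ and $K_+=\beta|p|$. Then
\[
\C_-=\{|x|\le\alpha t,\ u\ge0\},\qquad\C_+=\{|x|\le\beta t,\ u\ge0\}.
\]
The pinning forms are the positive multiples of the forms $ct-e\cdot x$, with $|e|=1$ and $\alpha\le c<\beta$, that vanish on $P_0$. Thus (1) and (2) are the two alternatives in (b).

Condition (B) holds, and $H_W=(\alpha+(\beta-\alpha)V_W)|p|$. The equivalence now follows from Theorems \ref{main} and \ref{gen}.

Finally, let $P_0=\{0\}$, and let $h_D$ be the support function of $D$. Take
\[
\Lambda=\{h_D(e)t-e\cdot x:\ |e|=1,\ h_D(e)<\beta\}.
\]
Then $\C_\Lambda=\{t\ge0,\ x\in tD,\ u\ge0\}$, and so $\bar H_\Lambda=h_D$.\qed

\appendix

\section{Generalities}\label{agen}

\subsection{Viscosity solutions}
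We use the following classical facts; see \cite{CL,Li}.

\begin{proposition}\label{well}
Under {\rm(H1)} and {\rm(H2)}, for Lipschitz $g$, equation \eqref{hj} has a unique viscosity solution that is Lipschitz on every strip $[0,T]\times\R^n$. Its Lipschitz constant depends only on $\eps$, $T$, $\lambda$, $K_\pm$ and the Lipschitz constant of $g$. If $H_m\to H$ locally uniformly, with the same $\lambda$ and $K_\pm$, then the solutions converge locally uniformly.
\end{proposition}

We also use the Lax formula for convex Hamiltonians independent of $u$; see \cite{Li,FSe}. Suppose $G(t,x,p)$ satisfies (H1) and (H2), and $U$ is a Lipschitz solution of $U_t+G(t,x,DU)=0$ on a strip. Then, for $t_0<t$,
\[
U(t,x)=\min_{\xi(t)=x}\Big\{U(t_0,\xi(t_0))+\int_{t_0}^tG^*(s,\xi,\dot\xi)\,ds\Big\},
\]
where the minimum is over absolutely continuous curves.

\begin{proof}[Proof of Lemma \ref{rep}]
The function $ru^\eps(\cdot/r,\cdot/r)$ solves the equation with $\eps=1$, and its initial datum is $M$-Lipschitz. So we may assume $\eps=1$. Call the solution $U$. Apply the Lax formula to $G(t,x,p)=H(t,x,U(t,x),p)$.

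Let $(s,x(s),u(s))$ be admissible, and put $w(s)=U(s,x(s))-u(s)$. By (H2), $L$ is $\lambda$-Lipschitz in $u$, and its domain does not depend on $u$. The Lax formula then gives $\dot w\le\lambda|w|$ almost everywhere. Hence $w(0)\le0$ implies $w\le0$, which is (i).

If $\xi$ is a minimizer for $U(t,x)$ with $t_0=0$, then $(s,\xi(s),U(s,\xi(s)))$ is admissible. This gives the point $y=\xi(0)$ in (ii).

Let $A$ be a bound for $|K_-^*(0)|$ and for $|K_+|$ on $\bar B_{M+1}$. The constant curve gives $U(t,x)\le g(x)+At$. By \eqref{cones},
\[
U(t,x)\ge g(y)+tK_+^*\Big(\frac{x-y}t\Big)\ge g(x)+|x-y|-At .
\]
So (ii) holds with $C_M=2A$.
\end{proof}

\subsection{Ergodic theorems}
We use Kingman's theorem \cite{Ki} in the following form. Let $T$ preserve $\PP$, and let $X_k\ge0$ satisfy $X_{j+k}\le X_j+X_k\circ T^j$ and $\EE X_1<\infty$. Then $X_k/k$ converges almost surely to a finite limit. The map $T$ need not be ergodic.

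We also use the multiparameter ergodic theorem \cite[Chapter 7]{JKO}.

\begin{proposition}\label{erg}
For every event $A$, almost surely, for every open ball $B\subseteq Z$,
\[
\frac1{|rB|}\int_{rB}\mathbf 1_A(\tau_z\omega)\,dz\longrightarrow\PP(A)\qquad(r\to\infty).
\]
\end{proposition}

\section{Proof of Lemma \ref{rok}}\label{arok}

We may assume $P\ne Z$. The group $Z/\Gamma$ acts freely on $\Omega$, and its subgroup $P/\Gamma$ is compact. So the space $\Omega'$ of $P/\Gamma$-orbits is a standard probability space. The vector group $Z/P$ acts on $\Omega'$ and preserves its measure. This action is free: if $\tau_z\omega=\tau_w\omega$ with $w\in P$, then $z-w\in\Gamma$, and so $z\in P$.

Rokhlin's lemma for free measure-preserving actions of $\R^d$ \cite{Lind} states the following. For every cube $Q\subseteq Z/P$ there is a set $F\subseteq\Omega'$ such that the sets $\tau_yF$, $y\in Q$, are disjoint, and their union is measurable with probability at least $1-\eta/2$. Moreover, the coordinate $y$ is measurable and uniformly distributed on this union.

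Let $q$ be this coordinate on the union, put $q=0$ elsewhere, and pull $q$ back to $\Omega$. Then \eqref{equi} holds whenever $\omega$ projects into the union and $q(\omega)$ is at distance more than $R$ from $\partial Q$. If $Q$ is large, this event has probability at least $1-\eta$.\qed

\end{document}
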